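\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,booktabs}
\usepackage{enumitem}
\setlist[enumerate]{label={\rm(\roman*)},leftmargin=*,itemsep=.5ex}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fus}{\circledast}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\gi}{\mathfrak{i}}
\newcommand{\gk}{\mathfrak{k}}
\newcommand{\gl}{\mathfrak{l}}
\newcommand{\gm}{\mathfrak{m}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
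\DeclareMathOperator{\Aut}{Aut}

\title[Axial decomposition algebras for $E_8$]{Axial decomposition algebras for $E_8$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{non-associative algebras, Frobenius algebras, E8, axial algebras, fusion laws}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of De Medts and Van Couwenberghe that the complex Chevalley group of type $E_8$ is the Miyamoto group of a one-parameter family of $3876$-dimensional axial decomposition algebras. The proof needs neither multiplication tables nor a computer. The eigenvalues of the axes come from an average over fourteen roots and from the traces of the square and the cube of one diagonal operator.
\end{abstract}

\maketitle

\section*{Introduction}

The Monster was constructed in 1982 by Robert Griess, by means of a commutative non-associative algebra~\cite{Gri82}. John Conway showed that a class of its involutions can be read off from the eigenspaces of certain elements of that algebra~\cite{Con85}. This mechanism underlies the \emph{axial algebras} of Jonathan Hall, Felix Rehren and Sergey Shpectorov~\cite{HRS15} and the more general \emph{axial decomposition algebras} of~\cite{DMPSVC20}.

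The group $E_8$ is also the automorphism group of a commutative algebra, of dimension $3875$, as Skip Garibaldi and Robert Guralnick proved~\cite{GG15}. In 2020, unital extensions of this algebra were constructed by Tom De Medts and Michiel Van Couwenberghe~\cite{DMVC21} and, independently, by Maurice Chayet and Garibaldi~\cite{CG21}. De Medts and Louis Olyslager then derived the second construction from affine vertex algebras~\cite{DMO25}. Jari Desmet found fusion laws for certain idempotents in the Chayet--Garibaldi algebras; we know this work through the accounts in~\cite[\S6.6]{GS26} and~\cite{DO26}. In the latter paper, Desmet and Olyslager use Virasoro modules to obtain the fusion law of the idempotents that come from Ising vectors. Those have eigenvalues among $1,0,\frac14,\frac1{32},\frac12$ and are not the axes considered here.

The main theorem of~\cite{DMVC21} provides axes for a whole family of products, and we are not aware of a second proof of it. The original argument computes a character by Freudenthal's formula, determines the product on the zero weight space and extends it to all weight spaces. It then finds the decompositions through Weyl group characters and the theory of small modules, the fusion law through tensor products for $A_1\times E_7$, and the eigenvalues by computer.

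Our aim is to prove the same theorem, for the same algebras, without these steps. We treat the elements of the algebra as operators on the Lie algebra, so that the product is given by the trilinear form $\tr(abc)$. An axis is then a diagonal operator, and its eigenvalue on an extremal weight vector is the average of fourteen of its diagonal entries. This accounts for three of the four non-trivial summands. The fourth is the tangent space to the set of axes. The fusion law needs only the action of $\mathfrak{sl}_2$ and the trace form. We do not reprove the explicit multiplication rules of~\cite{DMVC21} or its results for other types.

The definition of the algebras (whose idea is credited there to Shpectorov), the use of $A_1\times E_7$, and the closing arguments on involutions and generation are taken from~\cite{DMVC21}, but we assume no result of that paper. Our diagonal operator is, up to scaling, the traceless part of an operator $S(h^2)$ from~\cite[\S3]{CG21}. The closest precedent for our averaging formula is~\cite[Example~4.9]{CG21}, where the eigenvalue of $S(h^2)$ on an extremal weight vector is obtained from the explicit product of that paper. That derivations map an idempotent into its $\frac12$-eigenspace is well known; it is used in the same way in~\cite[\S4]{DO26}.

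\subsection*{Organization of the paper}

Section~\ref{sec:algebra} defines the algebras. Section~\ref{sec:diagonal} introduces the diagonal operator and proves the averaging formula. In Section~\ref{sec:dec} we decompose the algebra by counting dimensions. Section~\ref{sec:axes} treats the axes and their fusion law, and proves the following result in the more precise form of Theorem~\ref{thm:main}.

\begin{theorem*}[De Medts--Van Couwenberghe]
The complex Chevalley group $G$ of type $E_8$ acts by automorphisms on each member $(A,\odot)$ of a one-parameter family of commutative, unital, non-associative algebras of dimension $3876$, with the following properties. There is a set $\Omega\subseteq A$ of idempotents and, for each $e\in\Omega$, a decomposition $A=A_1^e\oplus\dots\oplus A_6^e$ on whose summands multiplication by $e$ acts as the scalars
\[
  1,\quad 0,\quad \tfrac43c_1-\tfrac16,\quad \tfrac12,\quad \tfrac12,\quad c_1,
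\]
with $c_1\in\C$ depending on the parameter. The linear map $\tau_e$ that fixes the first four summands and negates the last two is an automorphism, and the maps $\tau_e$ generate~$G$.
\end{theorem*}

\section{An algebra of symmetric operators}\label{sec:algebra}

We first fix our notation. We use basic highest weight theory~\cite{Hum72} freely.

\begin{definition}\label{def:stage}
\begin{enumerate}
\item Let $\mL$ be the complex simple Lie algebra of type $E_8$, with Cartan subalgebra $\mH$ and Weyl group $W$, and let $G=\Aut(\mL)$ be its Chevalley group. Let $\kappa$ be the invariant form for which each root $\beta$ has \emph{norm} $\kappa(\beta,\beta)=2$. We identify $\mH$ with $\mH^*$ through $\kappa$ and choose root vectors $x_\beta$ with $\kappa(x_\beta,x_{-\beta})=1$.
\item In an orthonormal basis $b_1,\dots,b_8$, the roots are the vectors $\pm b_i\pm b_j$ with $i\neq j$ and the vectors $\frac12\sum\pm b_i$ with an even number of minus signs. As in~\cite[Plate~VII]{Bou02}, the simple roots are
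\begin{gather*}
  \alpha_1=\tfrac12(b_1-b_2-\dots-b_7+b_8),\qquad \alpha_2=b_1+b_2,\\
  \alpha_i=b_{i-1}-b_{i-2}\quad(3\le i\le 8).
\end{gather*}
The highest root is $\omega=b_7+b_8$ and the first fundamental weight is $2b_8$. We call the $W$-conjugates of $2b_8$ \emph{extremal}.
\item Put $h=[x_\omega,x_{-\omega}]$ and $\gi=\langle x_\omega,h,x_{-\omega}\rangle\cong\mathfrak{sl}_2$. We have the usual orthogonal decomposition
\[
  \mL=\gi\oplus\gm\oplus\gk,\qquad 248=3+112+133.
\]
Here $\gk$ is the centralizer of $\gi$, of type $E_7$, and $\gm$ is spanned by the $x_\beta$ with $\kappa(\beta,\omega)=\pm1$. The subalgebra $\gl=\gi\oplus\gk$ contains $\mH$ and has simple roots $\omega,\alpha_1,\dots,\alpha_7$, and $\gm\cong\C^2\otimes\C^{56}$ is an irreducible $\gl$-module.
\end{enumerate}
\end{definition}

We need three classical facts. The first two are evaluations of Weyl's dimension formula~\cite[\S24.3]{Hum72}, tabulated in~\cite{MP81}. The third is~\cite[Theorem~11.1.2]{Car72}.
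\begin{enumerate}[label={\rm(F\arabic*)}]
\item\label{F1} The irreducible $\mL$-modules of highest weights $0$, $\omega$, $2b_8$ have dimensions $1$, $248$, $3875$, and all others are larger. The one of highest weight $2\omega$ has dimension $27000$.
\item\label{F2} The fundamental $\gk$-modules belonging to $\alpha_1$, $\alpha_2$, $\alpha_6$ have dimensions $133$, $912$, $1539$.
\item\label{F3} The abstract group $G$ is simple.
\end{enumerate}

\begin{definition}
\begin{enumerate}
\item Let $\mS\cong S^2(\mL)$ be the space of operators on $\mL$ that are symmetric with respect to $\kappa$. The group $G$ acts on $\mS$ by conjugation and $\mL$ acts by $\ell\cdot a=[\ad_\ell,a]$. The form $B(a,b)=\tr(ab)$ on $\mS$ is invariant and non-degenerate.
\item For $x\in\mL$, define $q_x\in\mS$ by $q_x(y)=\kappa(x,y)x$. Let $\mV$ be the span of the $q_x$ with $x$ in the orbit $Gx_\omega$. Since $B(a,q_x)=\kappa(ax,x)$, its orthogonal complement is
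\[
  A\coloneqq\{a\in\mS\mid \kappa(ax,x)=0\text{ for all }x\in Gx_\omega\}.
\]
The identity operator $\one$ lies in $A$, so $A=\langle\one\rangle\oplus A'$, where $A'$ consists of the elements of trace zero. We write $a'$ for the component of $a\in A$ in $A'$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:module}
The space $A$ has dimension $3876$ and $B$ is non-degenerate on it. The $\mL$-module $A'$ is irreducible of highest weight $2b_8$. In particular, all weights of $A$ have norm at most $4$, and each extremal weight has multiplicity one.
\end{proposition}
\begin{proof}
The module $\mV$ is generated by the highest weight vector $q_{x_\omega}$ of weight $2\omega$, so it is irreducible. As $B(q_{x_\omega},q_{x_{-\omega}})=1$, the form $B$ is non-degenerate on $\mV$ and hence on $A$. By~\ref{F1}, $\dim A=\binom{249}{2}-27000=3876$.

By Schur's lemma, $A'$ has no trivial summand. Its dimension $3875$ is odd, so it is not a sum of copies of $\mL$. Only one possibility is left by~\ref{F1}.
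\end{proof}

For $a,b,c\in\mS$, the number $\tr(abc)$ is unchanged by cyclic shifts and, by transposition, by reversal. It is therefore symmetric in $a,b,c$, and we use it to define the product.

\begin{definition}\label{def:product}
For $a,b\in A$, let $a\ast b$ be the unique element of $A$ with
\[
  B(a\ast b,c)=\tr(abc)\quad\text{for all }c\in A.
\]
For a parameter $p\in\C$, put
\[
  a\odot b\coloneqq a\ast b+pB(a',b')\one,\qquad B_p(a,b)\coloneqq\tr(a\odot b).
\]
\end{definition}

Thus $a\ast b$ is the orthogonal projection of $\frac12(ab+ba)$ onto $A$, and $(A,\odot,B_p)$ is the algebra of~\cite[\S2 and Definition~9.1]{DMVC21}.

\begin{proposition}\label{prop:frobenius}
The algebra $(A,\odot)$ is commutative with unit $\one$. The group $G$ acts on it by automorphisms and $\mL$ acts by derivations. The invariant form $B_p$ satisfies $B_p(a\odot b,c)=B_p(a,b\odot c)$. It is non-degenerate, so that $(A,\odot,B_p)$ is a Frobenius algebra, whenever $1+248p\neq0$.
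\end{proposition}
\begin{proof}
The first two sentences follow from the symmetry and invariance of $\tr(abc)$. We have $B_p(a,\one)=\tr(a)$ and
\begin{equation}\label{eq:Bp}
  B_p(a,b)=(1+248p)B(a,b)\quad\text{for }a\in A,\ b\in A',
\end{equation}
which gives the non-degeneracy. The expression $B_p(a\odot b,c)$ equals $(1+248p)\tr(abc)$ when $a,b,c\in A'$. When one argument is $\one$, it equals the value of $B_p$ on the other two. Hence it is symmetric in $a,b,c$.
\end{proof}

\section{A diagonal operator}\label{sec:diagonal}

Our axis will be a linear combination of $\one$ and the following operator.

\begin{definition}
Let $d\coloneqq 2\ad_h^2+4q_h-\one\in\mS$.
\end{definition}

The operator $d$ multiplies $x_\beta$ by $2\kappa(\beta,\omega)^2-1$. It acts on $\gi$, $\gm$, $\gk$ as the scalars $7$, $1$, $-1$. Hence $\gl\cdot d=0$ and $\tr(d^n)=3\cdot7^n+112+133(-1)^n$, so that
\begin{equation}\label{eq:traces}
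  \tr(d)=0,\qquad \tr(d^2)=392,\qquad \tr(d^3)=1008.
\end{equation}

\begin{lemma}
We have $d\in A'$.
\end{lemma}
\begin{proof}
Let $x\in Gx_\omega$. Then $\ad_x^2(y)=-2\kappa(x,y)x$ for all $y\in\mL$. Indeed, we may assume that $x=x_\omega$, and then both sides equal $-2x_\omega$ for $y=x_{-\omega}$ and vanish on all other weight spaces. Consequently
\[
  \kappa(\ad_h^2x,x)=-\kappa([h,x],[h,x])=\kappa(\ad_x^2h,h)=-2\kappa(x,h)^2=-2\kappa(q_hx,x).
\]
Since $\kappa(x,x)=0$, this gives $\kappa(dx,x)=0$. Finally, $\tr(d)=0$ by~\eqref{eq:traces}.
\end{proof}

The next proposition is the key step.

\begin{proposition}\label{prop:average}
Let $v\in A$ be a non-zero vector of extremal weight $\mu$, and let $k=\kappa(\mu,\omega)$. Then $d\ast v=\frac37(k^2-1)v$.
\end{proposition}
\begin{proof}
Choose $v^-\in A$ of weight $-\mu$ with $B(v,v^-)=1$. The composition $P=vv^-$ is an operator on $\mL$ of trace $1$. Since $d$ has weight zero and $\mu$ has multiplicity one, $d\ast v$ is a multiple of $v$. Pairing with $v^-$ shows that
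\[
  d\ast v=\tr(dP)\,v.
\]

Let $R$ be the set of roots $\beta$ with $\kappa(\beta,\mu)=2$. It consists of fourteen vectors $\frac12\mu\pm f_i$, where $f_1,\dots,f_7$ is an orthonormal basis of $\mu^\perp$, and the stabilizer $W_\mu$ is transitive on it. It suffices to see this for $\mu=2b_8$, where $R=\{b_8\pm b_i\mid i\le7\}$ and $W_\mu$ contains the reflections in $b_i\pm b_j$ for $i<j\le7$.

Each weight $\nu$ of $\mL$ satisfies $|\kappa(\nu,\mu)|\le2$, and $v$ raises $\kappa(\nu,\mu)$ by $4$. So the image of $v$, and hence that of $P$, lies in the span of the $x_\beta$ with $\beta\in R$. As $P$ preserves the weight spaces of $\mL$, it multiplies each of these fourteen vectors by a scalar and vanishes on all other weight spaces. A representative in $G$ of an element of $W_\mu$ rescales $v$ and $v^-$. It therefore rescales $P$, and so it fixes $P$, because $\tr(P)=1$. By transitivity, the fourteen scalars are all equal to $\frac1{14}$.

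Thus $\tr(dP)$ is the average of $2\kappa(\beta,\omega)^2-1$ over $R$. Since $\omega$ has norm $2$, we have $\sum_i\kappa(f_i,\omega)^2=2-\frac{k^2}{4}$, so
\[
  \sum_{\beta\in R}\kappa(\beta,\omega)^2=14\cdot\frac{k^2}{4}+2\Bigl(2-\frac{k^2}{4}\Bigr)=3k^2+4.
\]
We conclude that $\tr(dP)=\frac17(3k^2+4)-1=\frac37(k^2-1)$.
\end{proof}

\section{Decomposing the algebra}\label{sec:dec}

Three extremal weight vectors generate almost all of $A$ under $\gl$. The resulting branching rule is classical~\cite{MP81}; we derive it together with the generators that we need.

\begin{definition}
\begin{enumerate}
\item Consider the following vectors $\mu_k$. Each has $\kappa(\mu_k,\omega)=k$, has inner product $1$ with the simple root of $\gk$ listed next to it, and is orthogonal to the other six.
\[
\begin{array}{ccc}\toprule
  k & \mu_k & \text{Simple root}\\ \midrule
  0 & b_5+b_6-b_7+b_8 & \alpha_6\\
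  1 & \frac12(b_1+\dots+b_6-b_7+3b_8) & \alpha_2\\
  2 & 2b_8 & \alpha_1\\ \bottomrule
\end{array}
\]
They are extremal: consecutive ones have the same norm and differ by a root, so the reflection in that root interchanges them.
\item Let $M_k$ be the $\gl$-submodule of $A$ generated by the weight space of weight $\mu_k$, and let $T\coloneqq\{x\cdot d\mid x\in\mL\}$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:dec}
The $\gl$-modules $M_0$, $M_2$, $T$, $M_1$ are irreducible of dimensions $1539$, $399$, $112$, $1824$, and there is a $B$-orthogonal decomposition
\[
  A=\langle\one,d\rangle\oplus M_0\oplus M_2\oplus T\oplus M_1.
\]
The irreducible $\gi$-submodules of $M_k$ have dimension $k+1$, and those of $T$ have dimension~$2$.
\end{proposition}
\begin{proof}
If $\gamma$ is a simple root of $\gl$, then $\kappa(\mu_k,\gamma)\ge0$, so $\mu_k+\gamma$ has norm at least $6$ and is not a weight of $A$. Hence $M_k$ is irreducible of highest weight $\mu_k$. It is the tensor product of the irreducible $\gi$-module of dimension $k+1$ with a fundamental $\gk$-module, and~\ref{F2} gives its dimension.

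Since $\gl\cdot d=0$, the map $\gm\to T\colon x\mapsto x\cdot d$ is a surjection of $\gl$-modules. It is non-zero because $d$ is not a scalar operator, so $T\cong\gm$.

The module $\langle\one,d\rangle$ is trivial, and irreducible modules of different dimensions are neither isomorphic nor dual to each other. The sum is therefore direct and orthogonal, and its dimension is $2+1539+399+112+1824=3876$.
\end{proof}

We can now describe multiplication by $d$ completely.

\begin{proposition}\label{prop:mult}
We have
\begin{enumerate}
\item $d\odot a=d\ast a=\frac37(k^2-1)a$ for all $a\in M_k$;
\item $d\odot d=\frac{49}{31}(1+248p)\one+\frac{18}{7}d$;
\item $d\odot a=\frac97a$ for all $a\in T$.
\end{enumerate}
\end{proposition}
\begin{proof}
\begin{enumerate}
\item The two products agree because $B(d,M_k)=0$. Multiplication by $d$ commutes with $\gl$, and Proposition~\ref{prop:average} gives its value on a generator of $M_k$.
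\item The element $d\ast d$ is annihilated by $\gl$, so it lies in $\langle\one,d\rangle$. Pairing it with $\one$ and $d$ and using~\eqref{eq:traces}, we find $d\ast d=\frac{392}{248}\one+\frac{1008}{392}d$. Now add $pB(d,d)\one=392p\one$.
\item Applying $x\in\mL$ to (ii) gives $2\,d\odot(x\cdot d)=\frac{18}{7}\,x\cdot d$.\qedhere
\end{enumerate}
\end{proof}

\section{The axes and their fusion law}\label{sec:axes}

To find idempotents, we complete the square. Let $z=\frac79d-\one$. By Proposition~\ref{prop:mult}, multiplication by $z$ is zero on $T$ and is the scalar $\frac13(k^2-4)$ on $M_k$, while
\begin{equation}\label{eq:z}
  z\odot z=\delta\one,\qquad\text{where }\delta\coloneqq1+\tfrac{2401}{2511}(1+248p).
\end{equation}
The number $\delta$ vanishes only for $p=-\frac{614}{74431}$, the value that is also excluded in~\cite{DMVC21}.

\begin{definition}\label{def:axes}
Let $p\neq-\frac{614}{74431}$ and let $c_1$ be either solution of $(1-2c_1)^2\delta=1$.
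\begin{enumerate}
\item Put
\[
  e_0\coloneqq\tfrac12\one+(\tfrac12-c_1)z=c_1\one+\tfrac{7}{18}(1-2c_1)d,
\]
and let $A_1,\dots,A_6$ be the subspaces
\[
  \langle e_0\rangle,\quad\langle\one-e_0\rangle,\quad M_0,\quad M_2,\quad T,\quad M_1.
\]
As $c_1\neq\frac12$, we have $A_1\oplus A_2=\langle\one,d\rangle$, so $A=A_1\oplus\dots\oplus A_6$.
\item Let $\Omega$ be the $G$-orbit of $e_0$, and put $A_i^e\coloneqq gA_i$ for $e=ge_0$. This does not depend on $g$. Indeed, the stabilizer of $e_0$ is that of $d$, which is the normalizer of~$\gi$. It normalizes $\gl$, so it preserves each $A_i$ by Proposition~\ref{prop:dec}. In particular, $\Omega$ is indexed by the conjugates of $\gi$.
\end{enumerate}
\end{definition}

\begin{table}[ht]
\[
\begin{array}{c|cccccc}
 \fus & 1 & 2 & 3 & 4 & 5 & 6\\ \hline
 1 & 1 & \emptyset & 3 & 4 & 5 & 6\\
 2 & \emptyset & 2 & 3 & 4 & 5 & 6\\
 3 & 3 & 3 & 1,2,3 & 4 & 5,6 & 5,6\\
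 4 & 4 & 4 & 4 & 1,2,3,4 & 5,6 & 5,6\\
 5 & 5 & 5 & 5,6 & 5,6 & 1,2,3,4 & 3,4\\
 6 & 6 & 6 & 5,6 & 5,6 & 3,4 & 1,2,3,4
\end{array}
\]
\caption{The fusion law. The labels $1,\dots,6$ correspond to $e,e',3,5,6,7$ in~\cite[Theorem~9.7]{DMVC21}.}\label{tbl:fusion}
\end{table}

In the language of~\cite{DMPSVC20}, parts (i)--(iii) below say that $(A,\odot)$ is an axial decomposition algebra with axes $\Omega$, fusion law $\fus$ and Miyamoto group $G$. Together with Propositions~\ref{prop:module} and~\ref{prop:frobenius}, they contain the theorem of the introduction.

\begin{theorem}\label{thm:main}
Let $p$, $c_1$ and $\Omega$ be as in Definition~\ref{def:axes}, and let $e\in\Omega$.
\begin{enumerate}
\item The element $e$ is an idempotent, and multiplication by $e$ acts on $A_1^e,\dots,A_6^e$ as the scalars $1$, $0$, $\frac43c_1-\frac16$, $\frac12$, $\frac12$, $c_1$. The algebra $(A,\odot)$ is not associative.
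\item The linear map $\tau_e$ that is $1$ on $A_1^e\oplus\dots\oplus A_4^e$ and $-1$ on $A_5^e\oplus A_6^e$ is an automorphism of $(A,\odot)$. The group $G$ acts faithfully on $A$ and is generated by these maps.
\item We have $A_i^e\odot A_j^e\subseteq\bigoplus_{m\in i\fus j}A_m^e$ for all $i,j$, with $\fus$ as in Table~\ref{tbl:fusion}.
\item If $c_1\neq0$, then $\Omega$ spans $A$. If $c_1=0$, then $\Omega$ spans $A'$, which is then a subalgebra.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $e=e_0$.
\begin{enumerate}
\item By~\eqref{eq:z}, the element $2e-\one=(1-2c_1)z$ has square $\one$. So $e$ is an idempotent, which gives the first two scalars. It acts on $T$ as $\frac12$ and on $M_k$ as $\frac12+\frac13(\frac12-c_1)(k^2-4)$. For $k=0,1,2$, this is $\frac43c_1-\frac16$, $c_1$, $\frac12$. In an associative algebra, an idempotent cannot have the eigenvalue $\frac12$.

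\item The element $\exp(\pi\sqrt{-1}\,\ad_h)$ of $G$ acts as $(-1)^k$ on each irreducible $\gi$-submodule of dimension $k+1$. By Proposition~\ref{prop:dec}, it acts on $A$ as $\tau_e$. Hence $\tau_e$ is an automorphism, and its $G$-conjugates are the maps $\tau_f$ with $f\in\Omega$. Since $\tau_e\neq1$, the remaining claims follow from~\ref{F3}.

\item The first two rows and columns of the table follow from (i). Because $\tau_e$ is an automorphism and the product is commutative, only the entries $3\fus3$, $3\fus4$ and $5\fus6$ need a further argument.

Multiplication by an element of $A_3$ commutes with $\gi$. It therefore preserves the $\gi$-isotypic components $A_1\oplus A_2\oplus A_3$ and $A_4$, which gives $3\fus3$ and $3\fus4$.

Let $a\in A_5$ and $b\in A_6$. Then $B(a,b)=0$, so $a\odot b=a\ast b$. Moreover,
\[
  B(a\ast b,\one)=B(a,b)=0,\qquad B(a\ast b,d)=B(a,d\ast b)=0,
\]
since $d\ast M_1=0$. So $a\odot b$ has no component in $A_1\oplus A_2$. As it is fixed by $\tau_e$, it lies in $A_3\oplus A_4$.

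\item The span of $\Omega$ is the submodule generated by $e$. By Proposition~\ref{prop:module}, the only non-zero submodules of $A$ are $\langle\one\rangle$, $A'$ and $A$. Now $e\notin\langle\one\rangle$, and $e\in A'$ exactly when $c_1=0$. In that case $\delta=1$, so $1+248p=0$, and~\eqref{eq:Bp} gives $\tr(a\odot b)=0$ for all $a,b\in A'$.\qedhere
\end{enumerate}
\end{proof}

\begin{remark}
\begin{enumerate}
\item The element $a_\alpha$ of~\cite[\S9]{DMVC21}, for $\alpha=\omega$, is the projection of $q_h$ onto $\langle d\rangle$. Since $B(q_h,d)=14$, it equals $d/28$. Proposition~\ref{prop:mult} thus gives $a_\alpha\odot a_\alpha=(\frac1{496}+\frac p2)\one+\frac9{98}a_\alpha$ and the eigenvalues $-\frac3{196}$, $\frac9{196}$, $\frac9{196}$, $0$ on $A_3,\dots,A_6$. These are the values found by computer in~\cite[Proposition~9.4]{DMVC21}.
\item Every $c_1\neq\frac12$ occurs for exactly one $p$. Explicitly,
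\[
  c_1=\frac12\pm\frac{9\sqrt{62}}{8\sqrt{74431p+614}}.
\]
Definition~9.6 in the May 2020 version of~\cite{DMVC21} has a different denominator, which agrees with this one only for $p=0$. This appears to be a misprint, as the values in (i) lead to the formula above.
\end{enumerate}
\end{remark}

\begin{thebibliography}{DMPSVC20}

\bibitem[Bou02]{Bou02}
N.~Bourbaki, \emph{Lie groups and Lie algebras. Chapters 4--6}, Springer, Berlin, 2002.

\bibitem[Car72]{Car72}
R.~W. Carter, \emph{Simple groups of Lie type}, Wiley, London, 1972.

\bibitem[CG21]{CG21}
M.~Chayet and S.~Garibaldi, \emph{A class of continuous non-associative algebras arising from algebraic groups including $E_8$}, Forum Math. Sigma \textbf{9} (2021), e6; arXiv:2005.07618.

\bibitem[Con85]{Con85}
J.~H. Conway, \emph{A simple construction for the Fischer--Griess monster group}, Invent. Math. \textbf{79} (1985), 513--540.

\bibitem[DMO25]{DMO25}
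T.~De Medts and L.~Olyslager, \emph{Constructing Chayet--Garibaldi algebras from affine vertex algebras (including the $3876$-dimensional algebra for $E_8$)}, arXiv:2503.24103 (2025).

\bibitem[DMPSVC20]{DMPSVC20}
T.~De Medts, S.~F. Peacock, S.~Shpectorov and M.~Van Couwenberghe, \emph{Decomposition algebras and axial algebras}, J. Algebra \textbf{556} (2020); arXiv:1905.03481.

\bibitem[DMVC21]{DMVC21}
T.~De Medts and M.~Van Couwenberghe, \emph{Non-associative Frobenius algebras for simply laced Chevalley groups}, Trans. Amer. Math. Soc. \textbf{374} (2021); arXiv:2005.02625. Our references are to the version dated May 5, 2020.

\bibitem[DO26]{DO26}
J.~Desmet and L.~Olyslager, \emph{Decompositions of Griess algebras beyond the OZ-setting}, arXiv:2608.09339 (2026).

\bibitem[GG15]{GG15}
S.~Garibaldi and R.~M. Guralnick, \emph{Simple groups stabilizing polynomials}, Forum Math. Pi \textbf{3} (2015), e3.

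\bibitem[Gri82]{Gri82}
R.~L. Griess, Jr., \emph{The friendly giant}, Invent. Math. \textbf{69} (1982), 1--102.

\bibitem[GS26]{GS26}
I.~Gorshkov and S.~Shpectorov, \emph{Axial algebras: questions and conjectures}, arXiv:2606.30048 (2026).

\bibitem[HRS15]{HRS15}
J.~I. Hall, F.~Rehren and S.~Shpectorov, \emph{Universal axial algebras and a theorem of Sakuma}, J. Algebra \textbf{421} (2015), 394--424.

\bibitem[Hum72]{Hum72}
J.~E. Humphreys, \emph{Introduction to Lie algebras and representation theory}, Graduate Texts in Mathematics, vol.~9, Springer, New York, 1972.

\bibitem[MP81]{MP81}
W.~G. McKay and J.~Patera, \emph{Tables of dimensions, indices, and branching rules for representations of simple Lie algebras}, Marcel Dekker, New York, 1981.

\end{thebibliography}

\end{document}
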